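\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\zero}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{notation}{Notation}

\title[An exact criterion on the first big excursion]{The weak convergence of regenerative processes: an exact criterion on the first big excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the weak convergence of regenerative processes with values in a Polish space. It bears only on the first excursion that leaves a ball of radius $\eps$ around the regeneration point. This excursion must asymptotically follow the limit process up to one of its regeneration times, which need not be the first return. Neither tightness nor regeneration of the limit is assumed, and excursions may merge. For excursions measured by an arbitrary functional, we also strengthen the theorem of Lambert and Simatos: the convergence of endpoints, lengths and sizes at every level is replaced by that of two real numbers at a single level. The method yields explicit bounds and extends to Markov processes that never hit the regeneration point.
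\end{abstract}

\maketitle

\section{Introduction}

This paper determines, in terms of big excursions, exactly when a sequence $(X_n)$ of regenerative processes converges weakly. Such a process is built by stringing together independent excursions away from a point $a$, and its law is specified by a drift and an excursion measure. We refer to It\^o~\cite{Ito} and Kallenberg~\cite[Chapter~22]{Kal} for this theory.

Lambert and Simatos~\cite{LS} measure excursions by a functional $\varphi$ and call them $\eps$-big when $\varphi>\eps$. They prove that a tight sequence converges if, for arbitrarily small $\eps$, the first $\eps$-big excursion converges jointly with its left endpoint, its length and its size. Yano~\cite{Yano} obtains convergence in $\R^d$, jointly with local times, from an almost everywhere convergent and suitably dominated representation of the excursion measures.

Both results ask that each excursion of the limit be approximated by a single excursion of $X_n$. This is not necessary. A process may come close to $a$ without touching it, and one of its excursions may then cover infinitely many excursions of the limit. Mijatovi\'c and Uribe Bravo~\cite{MU} point out a simple instance: a reflected random walk whose step from $1$ to $0$ is made very unlikely still converges to reflected Brownian motion.

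Our main result, Theorem~\ref{thm:main}, covers all such situations. It states that $X_n$ converges to $X$ \emph{if and only if} the first excursion of $X_n$ higher than $\eps$, observed from the moment it passes that height, is asymptotically a piece of $X$ ending at a regeneration time. When $X$ is regenerative, these times are its randomized stopping times in the zero set, and we show that each of them can occur.

For an arbitrary $\varphi$ no equivalence of this kind is possible, since big excursions may carry no information. In that generality, Theorem~\ref{thm:size} removes most of the hypotheses of the main theorem of~\cite{LS}. Besides tightness and the convergence of the laws of big excursions, it needs only the convergence of two numbers, or of one number if the limit has no drift.

The proof of Theorem~\ref{thm:main} views the law of a regenerative process as the fixed point of the operation that prefixes a random cycle to a path. This follows the contraction method of R\"osler~\cite{Ros}, developed in function spaces by Neininger and Sulzbach~\cite{NS}. We use a metric for the $J_1$ topology in which prefixing is a contraction, and we collapse the ball of radius $\eps$ to a point so that the errors due to small excursions do not add up. The ideas of erasing small excursions and of following a big one only after its first passage come from~\cite{LS}. Theorem~\ref{thm:size} rests in addition on an argument in the style of Scheff\'e's lemma.

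\subsection*{Organization of the paper}
Section~\ref{sec:main} states the two theorems and compares them with~\cite{LS}. They are proved in Section~\ref{sec:proof}. Section~\ref{sec:assumptions} describes the regeneration times that can appear, gives quantitative bounds and a criterion for excursions measured by their length, and collects counterexamples. Section~\ref{sec:general} treats concatenations of motifs and Markov processes that need not hit $a$.

\section{Main results}\label{sec:main}

\subsection{Main results}

Fix a Polish space $V$, a point $a\in V$ and a metric $v$ on $V$. Without loss of generality $v\le1$, and we put $v(x)=v(x,a)$. The space $D$ of c\`adl\`ag paths $[0,\infty)\to V$ carries the $J_1$ topology. We write $\zero$ for the path constantly equal to $a$, $\theta_tf=f(t+\cdot)$, and
\[
T(f)=\inf\{t>0:f(t)=a\},\qquad H(f)=\sup_{t\ge0}v(f(t)).
\]
An \emph{excursion} is a path $e$ equal to $a$ on $[T(e),\infty)$. Its \emph{length} is $T(e)$, its \emph{height} is $H(e)$, and $\Ecal$ is the set of excursions.

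For $0\le s\le t\le\infty$, the path $f^{[s,t)}$ equals $f$ on $[s,t)$ and $a$ elsewhere. The concatenation $f\oplus_sh$ equals $f$ on $[0,s)$ and $h(\cdot-s)$ on $[s,\infty)$; in particular $f\oplus_\infty h=f$.

Let $b\ge0$ and let $\Ncal$ be a measure on $\Ecal\setminus\{\zero\}$, not both zero, with $\Ncal(1\wedge T)<\infty$ and $\Ncal(H>\eta)<\infty$ for all $\eta>0$. If $b=0$ and $\Ncal$ is finite, we require $e(0)=a$ for $\Ncal$-almost every $e$. Let $(\alpha_l)$ be a Poisson point process with characteristic measure $\Ncal$ and let $S(l)=bl+\sum_{k\le l}T(\alpha_k)$. The \emph{regenerative process with characteristics $(b,\Ncal)$} equals $\alpha_l(t-S(l-))$ when $S(l-)\le t<S(l)$, and $a$ at all other times $t$. This is It\^o's description of the regenerative processes started at $a$, see~\cite[Chapter~22]{Kal}. Infinite excursions are allowed. Multiplying $(b,\Ncal)$ by a constant does not change the law of the process. We set
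\[
\Psi(\lambda)=b\lambda+\Ncal(1-\ee^{-\lambda T}),\qquad\lambda>0 .
\]

\begin{notation}
Outside Section~\ref{sec:general}, $X_n$ is regenerative with characteristics $(b_n,\Ncal_n)$ and exponent $\Psi_n$. Throughout, $X$ is a random element of $D$ with $X(0)=a$, regenerative only when we say so, and $X'$ is a copy of $X$ independent of everything else. A \emph{set of levels} is a set $C\subset(0,\infty)$ whose closure contains $0$.
\end{notation}

A random time $\sigma\in[0,\infty]$, possibly defined on an enlarged probability space, is a \emph{regeneration time} of a process $Y$ if, on $\{\sigma<\infty\}$, the conditional law of $\theta_\sigma Y$ given $(\sigma,Y^{[0,\sigma)})$ is the law of $Y$. For $\eps>0$ let
\[
\tau_\eps(f)=\inf\{t\ge0:v(f(t))>\eps\},\qquad d_\eps(f)=\inf\{t\ge\tau_\eps(f):f(t)=a\}.
\]
Thus $f^{[\tau_\eps,d_\eps)}$, where the times are understood to be those of $f$, retains only the first excursion higher than $\eps$, from its first passage on. By the strong Markov property of Poisson point processes, $d_\eps(X_n)$ is a regeneration time of $X_n$. Consider the following condition.

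\begin{quote}
$(\mathrm R_\eps)$ The sequence $\big(X_n^{[\tau_\eps,d_\eps)},d_\eps(X_n)\big)$ is tight in $D\times[0,\infty]$, and each of its accumulation points has the law of $\big(X^{[\tau_\eps,\sigma)},\sigma\big)$ for some regeneration time $\sigma\ge\tau_\eps(X)$ of $X$.
\end{quote}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(i)] $X_n\Rightarrow X$;
\item[(ii)] $(\mathrm R_\eps)$ holds for all $\eps>0$ outside a countable set;
\item[(iii)] $(\mathrm R_\eps)$ holds for all $\eps$ in some set of levels;
\item[(iv)] $X_n^{[\tau_\eps,d_\eps)}\oplus_{d_\eps(X_n)}X'\Rightarrow X^{[\tau_\eps,\infty)}$ for all $\eps$ in some set of levels.
\end{enumerate}
\end{theorem}

We turn to general functionals. A \emph{size} is a measurable map $\varphi:\Ecal\to[0,\infty]$ that vanishes exactly at $\zero$. As in~\cite{LS}, we assume that $\{\varphi>\eps\}$ has finite mass, for all $\eps>0$, under all the excursion measures involved.

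Take a regenerative process with characteristics $(b,\Ncal)$ and a measurable set $A$ with $0<\Ncal(A)<\infty$. Let $e_A=\alpha_l$ be the first point of $\alpha$ in $A$ and let $g_A=S(l-)\in[0,\infty]$. Then $g_A$ and $e_A$ are independent and $e_A$ has law $\Ncal(\cdot\mid A)$. The exponential and compensation formulas give
\begin{equation}\label{eq:laplace}
\E\,\ee^{-\lambda g_A}=\frac{\Ncal(A)}{\Psi(\lambda)+\Ncal(\ee^{-\lambda T};A)},
\qquad
\E\sum_{(g,e)}\ee^{-\lambda g}\ind{e\in A}=\frac{\Ncal(A)}{\Psi(\lambda)},
\end{equation}
where the sum runs over the excursions $e$ of the process and their left endpoints $g$. If $\Ncal(A)=0$ we put $(g_A,e_A)=(\infty,\zero)$. For $A=\{\varphi>\eps\}$ we write $(g_\eps,e_\eps)$.

Besides $J_1$, we use on $D$ the weaker topology of convergence in measure, given by the metric
\[
\bar\rho(f,h)=\int_0^\infty\ee^{-t}v(f(t),h(t))\,dt .
\]
It is separable and has the same Borel sets. Unless stated otherwise, convergence and tightness refer to $J_1$.

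\begin{theorem}\label{thm:size}
Let $X$ be regenerative with characteristics $(b,\Ncal)$ and let $\varphi$ be a size. Let $C$ be a set of levels with largest element $\eps_0$, where $\Ncal(\varphi>\eps_0)>0$. Assume that
\begin{gather}
\Ncal_n(\cdot\mid\varphi>\eps)\Rightarrow\Ncal(\cdot\mid\varphi>\eps)\ \text{ in $(D,\bar\rho)$, for all }\eps\in C,\tag{E}\\
\frac{\Ncal_n(\varphi>\eps_0)}{\Psi_n(\lambda)}\to\frac{\Ncal(\varphi>\eps_0)}{\Psi(\lambda)}\ \text{ for $\lambda=1$ and, if $b>0$, for $\lambda=2$.}\tag{U}
\end{gather}
Then $X_n\Rightarrow X$ if and only if $(X_n)$ is tight. If moreover \textup{(E)} holds for the $J_1$ topology, then $X_n\Rightarrow X$ if and only if
\begin{equation}\tag{N}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\Ncal_n(T\le\delta,\ H>\eta)}{\Psi_n(1)}=0\quad\text{for all }\eta>0,
\end{equation}
and this last condition is automatic when $\varphi=H$.
\end{theorem}

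By~\eqref{eq:laplace}, condition (U) concerns the mean discounted number of $\eps_0$-big excursions. Condition (N) rules out thin spikes.

\subsection{Comparison with the criterion of Lambert and Simatos}

Theorem~1 of~\cite{LS} asserts that $X_n\Rightarrow X$ if $\Ncal$ has infinite mass, $(X_n)$ is tight and, for all $\eps$ in a set of levels, $\Ncal(\varphi=\eps)=0$ and
\begin{equation}\label{eq:LS}
(g_\eps,e_\eps,T\circ e_\eps,\varphi\circ e_\eps)(X_n)\Rightarrow(g_\eps,e_\eps,T\circ e_\eps,\varphi\circ e_\eps)(X).
\end{equation}
(There, $e_\eps=\zero$ on $\{g_\eps=\infty\}$, a convention which does not affect the next display.) For bounded $F$,
\[
\Ncal(F\mid\varphi>\eps)=\frac{\E[\ee^{-g_\eps}F(e_\eps)]}{\E\,\ee^{-g_\eps}},\qquad
\frac{\Ncal(\varphi>\eps)}{\Psi(\lambda)}=\frac{\E\,\ee^{-\lambda g_\eps}}{1-\E\,\ee^{-\lambda(g_\eps+T(e_\eps))}} .
\]
So~\eqref{eq:LS} implies (E) and (U) for small $\eps_0$, and Theorem~\ref{thm:size} contains that result. It shows that, despite the remark on sharpness in~\cite{LS}, the convergence of $\varphi\circ e_\eps$ and the condition on atoms can be dropped. So can the assumption of infinite mass. Lengths and endpoints matter at one level only, and the excursions need only converge in measure.

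The situation considered in~\cite{LS} corresponds to $\sigma=d_\eps(X)$ in $(\mathrm R_\eps)$. Any later regeneration time describes a merging of excursions. Subsection~\ref{sub:times} gives a sequence converging to Brownian motion for which~\eqref{eq:LS} fails at all small levels, whatever the size $\varphi$.

\section{Proofs}\label{sec:proof}

\subsection{A metric for the $J_1$ topology}

Let $\Lambda$ be the group of increasing bijections of $[0,\infty)$. Recall that $f_n\to f$ if and only if there are $\lambda_n\in\Lambda$ such that $\lambda_n\to\mathrm{Id}$ and $f_n\circ\lambda_n\to f$ locally uniformly~\cite[Section~3.5]{EK}. For $\eps\ge0$ set
\[
v_\eps(x,y)=\min\big\{v(x,y),\ (v(x)-\eps)^++(v(y)-\eps)^+\big\}.
\]
This is a pseudometric, because $x\mapsto(v(x)-\eps)^+$ is nonnegative and $1$-Lipschitz. It vanishes when $v(x),v(y)\le\eps$, and $v_\eps\le v\le v_\eps+2\eps$. Define
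\[
\rho_\eps(f,h)=\inf_{\lambda\in\Lambda}\sup_{t\ge0}\Big\{\big|\ee^{-t}-\ee^{-\lambda(t)}\big|+\ee^{-(t\vee\lambda(t))}\,v_\eps\big(f(\lambda(t)),h(t)\big)\Big\},\qquad\rho=\rho_0 .
\]

\begin{lemma}\label{lem:metric}
Each $\rho_\eps$ is a pseudometric bounded by $1$, with $\rho_\eps\le\rho\le\rho_\eps+2\eps$, and $\rho$ metrizes the $J_1$ topology. For $c,f,h\in D$ and $s\in[0,\infty]$,
\begin{equation}\label{eq:contraction}
\rho_\eps(c\oplus_sf,\,c\oplus_sh)\le\ee^{-s}\rho_\eps(f,h),
\end{equation}
and the same inequality holds for $\bar\rho$.
\end{lemma}

\begin{proof}
On $(0,1]\times V$, the function $|r-r'|+(r\wedge r')v_\eps(x,y)$ of the pair $(r,x),(r',y)$ is bounded by $r\vee r'$ and satisfies the triangle inequality. Indeed, let $r\le r'$ and take an intermediate point $(r'',z)$. The inequality is clear if $r''\ge r$. If $r''<r$, the detour adds $2(r-r'')$ to the first term and saves at most $r-r''$ in the second. Since $\Lambda$ is a group, $\rho_\eps$ is a pseudometric bounded by $1$. The comparison with $\rho$ follows from that of $v_\eps$ with $v$.

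If $\rho(f_n,f)\to0$, nearly optimal time changes show that $f_n\to f$. The converse holds because the supremum over $t\ge m$ is at most $\ee^{-(m\wedge\lambda(m))}$. For~\eqref{eq:contraction}, use the time change equal to the identity on $[0,s]$ and to $s+\lambda(\cdot-s)$ afterwards. The case of $\bar\rho$ is immediate.
\end{proof}

For random elements $Y,Z$ of $D$, or their laws, let
\[
W_\eps(Y,Z)=\sup\big\{|\E F(Y)-\E F(Z)|:\ F\text{ is $1$-Lipschitz for }\rho_\eps\big\},\qquad W=W_0,
\]
and define $\overline W$ likewise from $\bar\rho$. On a bounded separable metric space this distance metrizes weak convergence, and Skorokhod's representation theorem is valid~\cite[Theorems~11.3.3 and~11.7.2]{Dud}. We have $W_\eps(Y,Z)\le\E\rho_\eps(Y,Z)$ under any coupling, and
\begin{equation}\label{eq:compare}
W_\eps\le W\le W_\eps+2\eps .
\end{equation}
For the second inequality, if $F$ is $1$-Lipschitz for $\rho$, then $f\mapsto\inf_h\{F(h)+\rho_\eps(f,h)\}$ is $1$-Lipschitz for $\rho_\eps$ and lies between $F-2\eps$ and $F$. Also, $\rho_\eps$ does not see a path before its first passage. Hence, whenever $\sigma\ge\tau_\eps(Y)$,
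\begin{equation}\label{eq:erase}
W_\eps(Y\oplus_\sigma X',X)=W_\eps\big(Y^{[\tau_\eps,\sigma)}\oplus_\sigma X',\,X^{[\tau_\eps,\infty)}\big).
\end{equation}

We say that $Y$ \emph{restarts within $r$ at $\sigma$, for $W_\eps$}, if on $\{\sigma<\infty\}$ the conditional law of $\theta_\sigma Y$ given $(\sigma,Y^{[0,\sigma)})$ is almost surely at $W_\eps$-distance at most $r$ from the law of $X$.

\begin{lemma}[Restart inequality]\label{lem:restart}
If $Y$ restarts within $r$ at $\sigma$, for $W_\eps$, then $W_\eps(Y,Y\oplus_\sigma X')\le r\,\E\,\ee^{-\sigma}$. In particular, if $\sigma$ is a regeneration time of $Y$, then
\begin{equation}\label{eq:restart}
(1-\E\,\ee^{-\sigma})\,W_\eps(Y,X)\le W_\eps(Y\oplus_\sigma X',X).
\end{equation}
The same statements hold for $\overline W$.
\end{lemma}

\begin{proof}
Let $F$ be $1$-Lipschitz and condition on $(\sigma,Y^{[0,\sigma)})$. By~\eqref{eq:contraction}, $f\mapsto F(Y\oplus_\sigma f)$ is $\ee^{-\sigma}$-Lipschitz. So the conditional expectations of $F(Y)=F(Y\oplus_\sigma\theta_\sigma Y)$ and of $F(Y\oplus_\sigma X')$ differ by at most $r\ee^{-\sigma}$. For~\eqref{eq:restart}, take $r=W_\eps(Y,X)$ and use the triangle inequality.
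\end{proof}

\subsection{Concatenation and truncation}

The map $(c,s,f)\mapsto c\oplus_sf$ is continuous on $D\times[0,\infty]\times D$ for convergence in measure. Indeed, $\bar\rho(c_n\oplus_{s_n}f_n,c\oplus_{s_n}f)\le\bar\rho(c_n,c)+\bar\rho(f_n,f)$, and $c\oplus_{s_n}f\to c\oplus_sf$ almost everywhere. For $J_1$ we have the following.

\begin{lemma}[Concatenation]\label{lem:concat}
Let $c_n\to c$, $f_n\to f$ and $s_n\to s$ in $[0,\infty]$, with $c_n=a$ on $[s_n,\infty)$. Assume either that $f(0)=a$, or that $s>0$ and $c_n=\zero$ for all $n$. Then $c_n\oplus_{s_n}f_n\to c\oplus_sf$.
\end{lemma}

\begin{proof}
By~\eqref{eq:contraction} we may take $f_n=f$. If $s=\infty$, then $\rho(c_n\oplus_{s_n}f,c_n)\le\ee^{-s_n}\to0$. Let $s<\infty$, so that $c=a$ on $[s,\infty)$. If $s>0$ and $c_n=\zero$, map $[0,s]$ linearly onto $[0,s_n]$ and translate afterwards.

Suppose now that $f(0)=a$. Then $\rho(f,f^{[u,\infty)})\to0$ as $u\downarrow0$, so by~\eqref{eq:contraction} we may assume that $f=a$ on some interval $[0,u)$. Let $\lambda_n$ be time changes for $c_n\to c$. For large $n$ we have $s_n<\lambda_n(s+u/2)<s_n+u$. Define $\mu_n\in\Lambda$ to be $\lambda_n$ on $[0,s+u/2]$, to be $t\mapsto t+s_n-s$ on $[s+u,\infty)$, and to be linear in between. Then $\mu_n\to\mathrm{Id}$ uniformly. The paths $(c_n\oplus_{s_n}f)\circ\mu_n$ and $c\oplus_sf$ equal $c_n\circ\lambda_n$ and $c$ on $[0,s+u/2]$, and they coincide afterwards.
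\end{proof}

Let $M_f(t)=\sup_{[0,t]}v(f)$. Call $\eps>0$ \emph{regular} for $f$ if it differs from $M_f(q)$ for all rational $q\ge0$, and from $M_f(t-)$ and $M_f(t)$ for all jump times $t$ of $f$. Call it regular for $X$ if it is so almost surely. The excluded values are enumerated by countably many random variables, each with countably many atoms. Hence all but countably many $\eps$ are regular for $X$.

\begin{lemma}[Truncation]\label{lem:cut}
Let $f_n\to f$, with $f(0)=a$ and $\eps$ regular for $f$. Then $\tau_\eps(f_n)\to\tau_\eps(f)$. Assume also that $\tau_\eps(f_n)\le s_n\to s$ in $[0,\infty]$ and, if $s<\infty$, that $f(s)=a$ and $f_n(s_n)\to a$. Then
\[
f_n^{[0,s_n)}\to f^{[0,s)}\quad\text{and}\quad f_n^{[\tau_\eps,s_n)}\to f^{[\tau_\eps,s)} .
\]
\end{lemma}

\begin{proof}
All the operations commute with time changes, so we may assume that $f_n\to f$ locally uniformly. Put $t=\tau_\eps(f)>0$ and $t_n=\tau_\eps(f_n)$. Regularity gives $M_f(u)<\eps$ for $u<t$. If $t<\infty$, then $v(f(u))>\eps$ for some $u\ge t$ arbitrarily close to $t$. Hence $t_n\to t$. If $f$ jumps at $t$, then $M_f(t-)<\eps<v(f(t))$, so $t_n=t$ for large $n$.

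It remains to study $f^{[0,s_n)}$ and $f^{[t_n,s_n)}$. If $s<\infty$, then $f(s_n)\to a=f(s)$, so either $f(s-)=a$ or $s_n\ge s$ for large $n$. In both cases $v(f)$ tends to $0$ uniformly on $[s\wedge s_n,s\vee s_n)$. We may therefore replace $s_n$ by $s$, as we clearly may if $s=\infty$. This proves the first convergence.

Finally, $f^{[t_n,s)}\to f^{[t,s)}$ is clear if $t=\infty$ or if $f$ jumps at $t$. Otherwise $f$ is continuous at $t$, and $0<t<s$ since $v(f(t))\ge\eps$. We then use piecewise linear time changes that send $t$ to $t_n$ and equal the identity outside a shrinking neighborhood of $t$.
\end{proof}

We also note that $f_n\to f$ implies $\liminf_n\tau_\eta(f_n)\ge\tau_{\eta/2}(f)$ for every $\eta>0$. By Skorokhod's representation and Fatou's lemma, if $Y_n\Rightarrow Y$ then
\begin{equation}\label{eq:lsc}
\limsup_n\E\,\ee^{-\tau_\eta(Y_n)}\le\E\,\ee^{-\tau_{\eta/2}(Y)} .
\end{equation}

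\subsection{Proof of Theorem~\ref{thm:main}}

Necessity comes from the following stability property.

\begin{lemma}[Limits of regeneration times]\label{lem:limit}
Let $\eps$ be regular for $X$. Suppose that $Y_n$ restarts within $r_n$ at $\sigma_n\ge\tau_\eps(Y_n)$, for $W$, where $r_n\to0$. If $(Y_n,\sigma_n)\Rightarrow(X,\sigma)$, then $\sigma$ is a regeneration time of $X$, $\sigma\ge\tau_\eps(X)$, and
\[
\big(Y_n^{[\tau_\eps,\sigma_n)},\sigma_n\big)\Rightarrow\big(X^{[\tau_\eps,\sigma)},\sigma\big).
\]
\end{lemma}

\begin{proof}
Let $Z_n=\theta_{\sigma_n}Y_n$ on $\{\sigma_n<\infty\}$ and $Z_n=X'$ otherwise. If $G$ is bounded and continuous and $F$ is $1$-Lipschitz for $\rho$, then
\begin{equation}\label{eq:indep}
\Big|\E\Big[G\big(\sigma_n,Y_n^{[0,\sigma_n)}\big)\big(F(Z_n)-\E F(X)\big)\Big]\Big|\le r_n\sup|G| .
\end{equation}
In particular $Z_n\Rightarrow X$. It suffices to argue along subsequences, so we may assume that $(Y_n,\sigma_n,Z_n)\to(X,\sigma,Z)$ almost surely, with $Z$ distributed as $X$.

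On $\{\sigma<\infty\}$ we have $X(\sigma+t)=\lim Y_n(\sigma_n+t)=Z(t)$ whenever $X$ is continuous at $\sigma+t$ and $Z$ at $t$. Hence $\theta_\sigma X=Z$. It follows that $X(\sigma)=Z(0)=a$ and that $Y_n(\sigma_n)=Z_n(0)\to a$. Lemma~\ref{lem:cut} now gives $\sigma\ge\tau_\eps(X)$, the asserted convergence, and $Y_n^{[0,\sigma_n)}\to X^{[0,\sigma)}$. Passing to the limit in~\eqref{eq:indep} shows that $Z$ is independent of $(\sigma,X^{[0,\sigma)})$.
\end{proof}

\noindent\emph{(i) implies (ii).} Let $\eps$ be regular for $X$. The process $X_n$ restarts within $W(X_n,X)\to0$ at $d_\eps(X_n)$. The sequence $(X_n,d_\eps(X_n))$ is tight, and Lemma~\ref{lem:limit} applies along each of its convergent subsequences. This gives $(\mathrm R_\eps)$. Clearly (ii) implies (iii).

\medskip
\noindent\emph{(iii) implies (iv).} Take a subsequence along which the pair in $(\mathrm R_\eps)$ converges to $(X^{[\tau_\eps,\sigma)},\sigma)$. Along it, by Lemma~\ref{lem:concat}, the left side of (iv) converges to $X^{[\tau_\eps,\sigma)}\oplus_\sigma X'$. Since $X(\sigma)=a$ on $\{\sigma<\infty\}$, either $\tau_\eps(X)<\sigma$ or both times are infinite. So $X^{[\tau_\eps,\sigma)}$ is a function of $X^{[0,\sigma)}$, and regeneration gives
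\begin{equation}\label{eq:fixed}
X^{[\tau_\eps,\sigma)}\oplus_\sigma X'\overset{d}{=}X^{[\tau_\eps,\sigma)}\oplus_\sigma\theta_\sigma X=X^{[\tau_\eps,\infty)} .
\end{equation}
This law does not depend on the subsequence.

\medskip
\noindent\emph{(iv) implies (i).} Fix one of the levels $\eps$ and let $\widehat X_n$ be the left side of (iv). We have $\tau_{\eps/2}(\widehat X_n)=\tau_\eps(X_n)\le d_\eps(X_n)$ and $\tau_{\eps/4}(X^{[\tau_\eps,\infty)})=\tau_\eps(X)>0$. So~\eqref{eq:lsc} gives $\limsup_n\E\,\ee^{-d_\eps(X_n)}<1$. By~\eqref{eq:compare}, \eqref{eq:erase} and~\eqref{eq:restart},
\[
W(X_n,X)\le2\eps+\frac{W\big(\widehat X_n,X^{[\tau_\eps,\infty)}\big)}{1-\E\,\ee^{-d_\eps(X_n)}} .
\]
Let $n\to\infty$ and then $\eps\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:size}}

We normalize the characteristics so that $\Psi_n(1)=\Psi(1)=1$.

\begin{lemma}\label{lem:spike}
Every tight sequence of regenerative processes satisfies \textup{(N)}.
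\end{lemma}

\begin{proof}
Let $A=\{T\le\delta,H>\eta\}$ and $p=\Ncal_n(A)$. By~\eqref{eq:laplace}, for every $m$,
\[
\frac{p}{1+p}\le\E\,\ee^{-g_A(X_n)}\le\ee^{-m}+\P(g_A(X_n)\le m).
\]
The process equals $a$ at the right endpoint of a finite excursion, and also at its left endpoint or arbitrarily shortly before. So on $\{g_A\le m\}$ there are times $t_1<t_2<t_3\le m+\delta$ with $t_3-t_1\le2\delta$, $X_n(t_1)=X_n(t_3)=a$ and $v(X_n(t_2))>\eta$. The Skorokhod modulus $w'$ tends to $0$ uniformly on compact subsets of $D$~\cite[Section~3.6]{EK}. Hence, for small $\delta$, no path of a given compact set has this behavior. Tightness gives $\lim_{\delta\to0}\limsup_np/(1+p)\le\ee^{-m}$, and $m$ is arbitrary.
\end{proof}

Assume (E) and (U), and take $C$ countable. Put $A_\eps=\{\varphi>\eps\}$ and $w(t)=(1-\ee^{-t})^2$. The drift cancels in the identity
\begin{equation}\label{eq:w}
\Ncal_n(w(T))=2\Psi_n(1)-\Psi_n(2)=2-\Psi_n(2),
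\end{equation}
which also holds for $\Ncal$. The length is lower semicontinuous on $(\Ecal,\bar\rho)$, because $T(e)>t$ if and only if $\int_t^\infty\ee^{-s}v(e(s))\,ds>0$. The first two steps recover from this one-sided property the information that has been removed from~\eqref{eq:LS}.

\begin{lemma}\label{lem:rigid}
For every $\eps\in C$ we have $\Ncal_n(A_\eps)\to\Ncal(A_\eps)$ and
\begin{equation}\label{eq:small}
\Ncal_n(w(T);\varphi\le\eps)\to\Ncal(w(T);\varphi\le\eps).
\end{equation}
Moreover $(g_\eps,e_\eps,T\circ e_\eps)(X_n)\Rightarrow(g_\eps,e_\eps,T\circ e_\eps)(X)$, the second coordinate converging in the topology for which \textup{(E)} is assumed.
\end{lemma}

\begin{proof}
\emph{Step 1: masses.} It suffices to argue along subsequences, so assume that $\Ncal_n(A_\eps)/\Ncal(A_\eps)\to r_\eps\in[0,\infty]$ for all $\eps\in C$. Condition (U) gives $r_{\eps_0}=1$. We have
\[
1\ge\Ncal_n(A_\eps)\,\Ncal_n(1-\ee^{-T}\mid A_\eps),
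\]
and the last factor has a positive lower limit by (E) and semicontinuity. So $r_\eps<\infty$, and the restrictions $\Ncal_n|_{A_\eps}$ converge weakly to $r_\eps\Ncal|_{A_\eps}$.

Inequalities between measures survive weak limits. For $\eps'<\eps$ this gives $r_{\eps'}\Ncal|_{A_{\eps'}}\ge r_\eps\Ncal|_{A_\eps}$, and evaluating on $A_\eps$ yields $r_{\eps'}\ge r_\eps$. Thus $r_\eps$ increases to some $r\in[1,\infty]$ as $\eps\downarrow0$. For every continuous nondecreasing $F:[0,\infty]\to[0,\infty)$, semicontinuity gives $\liminf_n\Ncal_n(F(T))\ge r_\eps\Ncal(F(T);A_\eps)$, and hence
\begin{equation}\label{eq:lower}
\liminf_n\Ncal_n(F(T))\ge r\,\Ncal(F(T)).
\end{equation}

We claim that $\liminf_n\Psi_n(2)\ge\Psi(2)$. If $b>0$ this follows from (U). If $b=0$ it follows from~\eqref{eq:lower} with $F(t)=1-\ee^{-2t}$. By~\eqref{eq:w}, therefore, $\limsup_n\Ncal_n(w(T))\le\Ncal(w(T))$, a finite and positive number. Comparing with~\eqref{eq:lower} for $F=w$, we obtain $r=1$. So $r_\eps=1$ for all $\eps\in C$, and $\Ncal_n(w(T))\to\Ncal(w(T))$.

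\medskip
\emph{Step 2: lengths and endpoints.} For $\eps'<\eps$ in $C$, the restrictions of $\Ncal_n$ to $A_\eps$ and to $A_{\eps'}\setminus A_\eps$ converge weakly to those of $\Ncal$. Using semicontinuity and letting $\eps'\to0$, we get
\[
\liminf_n\Ncal_n(w(T);B)\ge\Ncal(w(T);B)\quad\text{for $B=A_\eps$ and for $B=A_\eps^c$.}
\]
The sum of the two terms converges to the sum of the lower bounds, so each term converges to its bound. This proves~\eqref{eq:small}, and also $\E\,w(T(e_\eps(X_n)))\to\E\,w(T(e_\eps(X)))$.

Realize (E) almost surely. Then $\liminf_nw(T(e_\eps(X_n)))\ge w(T(e_\eps(X)))$ and the expectations converge, so these bounded variables converge in $L^1$. Hence $e_\eps$ and $T\circ e_\eps$ converge jointly.

Next, $\Psi_n(\lambda)-\lambda=\Ncal_n(q_\lambda(T))$, where $q_\lambda(t)=1-\ee^{-\lambda t}-\lambda(1-\ee^{-t})$ is continuous on $[0,\infty]$ and $|q_\lambda|$ is at most a constant times $w$. The integral over $A_\eps$ converges. By~\eqref{eq:small}, the upper limit of the absolute value of the remainder vanishes as $\eps\to0$. So $\Psi_n(\lambda)\to\Psi(\lambda)$ for all $\lambda>0$, and~\eqref{eq:laplace} gives $g_\eps(X_n)\Rightarrow g_\eps(X)$ in $[0,\infty]$. Independence of $g_\eps$ and $e_\eps$ completes the proof.
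\end{proof}

We now conclude the proof of Theorem~\ref{thm:size}. Let $\Phi_\eps(f)$ be the path $f$ with its excursions of size at most $\eps$ flattened to $a$. Fix $\eps\in C$ and put $Y_n=\Phi_\eps(X_n)$ and $Y=\Phi_\eps(X)$. These processes have the regeneration times $\sigma_n$ and $\sigma$ given by $g_\eps+T(e_\eps)$. Let $Y'$ be an independent copy of $Y$. By Lemma~\ref{lem:rigid} and the continuity of concatenation,
\begin{align*}
Y_n\oplus_{\sigma_n}Y'&=\big(\zero\oplus_{g_\eps(X_n)}e_\eps(X_n)\big)\oplus_{\sigma_n}Y'\\
&\Rightarrow\big(\zero\oplus_{g_\eps(X)}e_\eps(X)\big)\oplus_\sigma Y'\overset{d}{=}Y
\end{align*}
in the topology for which (E) is assumed. In the $J_1$ case we use Lemma~\ref{lem:concat} twice. It applies to the outer concatenation because $Y'(0)=a$. It applies to the inner one because $g_\eps(X)>0$ almost surely, unless $b=0$ and $\Ncal$ is finite, in which case $e_\eps(X)$ starts at $a$. Since $\E\,\ee^{-\sigma_n}\to\E\,\ee^{-\sigma}<1$, inequality~\eqref{eq:restart}, with $Y$ in the role of $X$, gives $\Phi_\eps(X_n)\Rightarrow\Phi_\eps(X)$ in the same topology.

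Assume (N). For any $\eta>0$, both the $\rho$-distance and the $\bar\rho$-distance from $X_n$ to $\Phi_\eps(X_n)$ are at most $\eta+\sum_{(g,e)}\ee^{-g}\ind{\varphi(e)\le\eps,\,H(e)>\eta}$. By~\eqref{eq:laplace}, the mean of this sum is
\[
\Ncal_n(\varphi\le\eps,H>\eta)\le\Ncal_n(T\le\delta,H>\eta)+\frac{\Ncal_n(w(T);\varphi\le\eps)}{w(\delta)} .
\]
Let $n\to\infty$, then $\eps\to0$ in $C$ using~\eqref{eq:small}, then $\delta\to0$ using (N), and finally $\eta\to0$. The mean distance from $X_n$ to $\Phi_\eps(X_n)$ thus vanishes as $n\to\infty$ and $\eps\to0$. The same bound shows that $\Phi_\eps(X)\Rightarrow X$. Hence $X_n\Rightarrow X$ in the topology for which (E) is assumed.

If $(X_n)$ is tight, then (N) holds by Lemma~\ref{lem:spike}, so $X_n\Rightarrow X$ in $(D,\bar\rho)$. This identifies every $J_1$ accumulation point, and $X_n\Rightarrow X$. Conversely, convergence implies tightness and hence (N). This proves both equivalences. Finally, if $\varphi=H$ and $\eps\in C$ with $\eps\le\eta$, Lemma~\ref{lem:rigid} gives $\limsup_n\Ncal_n(T\le\delta,H>\eta)\le\Ncal(T\le\delta,H>\eps)$, which tends to $0$ with $\delta$. \qed

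\section{On the assumptions of Theorems~\ref{thm:main} and~\ref{thm:size}}\label{sec:assumptions}

\subsection{Regeneration times}\label{sub:times}

For a regenerative limit, the times allowed in $(\mathrm R_\eps)$ have a familiar description. Let $\Fcal^0_t$ be generated by $X$ up to time $t$, and let $(\Fcal_t)$ be the usual augmentation. A random time $\sigma$ is a \emph{randomized stopping time} if $\P(\sigma\le t\mid X)$ is $\Fcal_t$-measurable for all $t$. See Pitman and Speed~\cite{PS} for the link with conditional independence used below, and Baxter and Chacon~\cite{BC} for the appearance of such times as weak limits. We say that $\sigma$ lies in the zero set if $X(\sigma)=a$ on $\{\sigma<\infty\}$.

\begin{prop}\label{prop:stopping}
Let $X$ be regenerative. Every regeneration time of $X$ is a randomized stopping time in the zero set. The converse holds provided that $X$ regenerates at all $(\Fcal_t)$-stopping times in the zero set, as a strong Markov process does.
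\end{prop}

\begin{proof}
Write $f_{|t}=f(\cdot\wedge t)$ and $\gamma_t=\sup\{s\le t:X(s)=a\}$. Let
\[
\beta_t(X)=\big(t-\gamma_t,\ (\theta_{\gamma_t}X)_{|t-\gamma_t}\big)
\]
be the elapsed part of the current excursion. Fix a bounded measurable $F$ on $D$. The measure $\ind{0<u<T(e)}\,du\,\Ncal(de)$ is finite on each set $\{u\le m\}$. Under this measure, let $k(u,e_{|u})$ be the conditional expectation of $\E F(\theta_u(e\oplus_{T(e)}X'))$ given $(u,e_{|u})$, and set $k(0,\zero)=\E F(X)$.

For every bounded measurable $G$ vanishing for large $t$,
\begin{equation}\label{eq:age}
\E\int_0^\infty G(t,X_{|t})\big[F(\theta_tX)-k(\beta_t(X))\big]\,dt=0 .
\end{equation}
Indeed, Lebesgue measure on the zero set is the image of $b\,dl$ under $S$, and each $S(l)$ is a regeneration time, so the zero set contributes nothing. By the compensation formula, the excursions contribute
\[
\int_0^\infty dl\;\E\int\Ncal(de)\int_0^{T(e)}du\;G\big(S(l)+u,\,X\oplus_{S(l)}e_{|u}\big)\big[F(\theta_u(e\oplus_{T(e)}X'))-k(u,e_{|u})\big],
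\]
which vanishes by the definition of $k$.

Let $\sigma$ be a regeneration time. It lies in the zero set, so $\beta_{\sigma+t}(X)=\beta_t(\theta_\sigma X)$. Applying~\eqref{eq:age} to $\theta_\sigma X$, conditionally on $(\sigma,X^{[0,\sigma)})$, shows that~\eqref{eq:age} remains true with the extra factor $\ind{\sigma\le t}$. Let $F$ and $G$ run through countable determining classes. For almost every $t$ we obtain
\begin{align*}
\E[F(\theta_tX)\mid\Fcal^0_t]&=k(\beta_t(X)),\\
\E[F(\theta_tX)\ind{\sigma\le t}\mid\Fcal^0_t]&=k(\beta_t(X))\,\P(\sigma\le t\mid\Fcal_t^0).
\end{align*}
So $\{\sigma\le t\}$ and $\theta_tX$ are conditionally independent given $\Fcal^0_t$, which means that $\P(\sigma\le t\mid X)=\P(\sigma\le t\mid\Fcal^0_t)$. By right-continuity, $\P(\sigma\le t\mid X)$ is $\Fcal_t$-measurable for every $t$.

Conversely, let $\sigma$ be a randomized stopping time in the zero set. Take a right-continuous version of $t\mapsto\P(\sigma\le t\mid X)$ and let $\sigma_u$ be the first time it is at least $u$. The $\sigma_u$ are stopping times, and $(X,\sigma)$ has the law of $(X,\sigma_U)$ for an independent uniform $U$. Almost every $\sigma_u$ therefore lies in the zero set and is a regeneration time. Averaging over $u$ shows that $\sigma$ is one too.
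\end{proof}

The class of times in $(\mathrm R_\eps)$ cannot be narrowed.

\begin{prop}\label{prop:realize}
Assume that $a$ is not isolated in $V$, and let $\sigma>0$ be a regeneration time of $X$. There are regenerative processes $X_n\Rightarrow X$ whose excursion lengths are distributed as $\sigma$. If $\eps$ is regular for $X$ and $\sigma\ge\tau_\eps(X)$, the pair in $(\mathrm R_\eps)$ converges to $(X^{[\tau_\eps,\sigma)},\sigma)$.
\end{prop}

\begin{proof}
On $[0,\sigma)$, approximate $X$ by the step function that is updated each time $X$ has moved by more than $1/n$. Replace the value $a$ by a point $a_n\ne a$ with $v(a_n)\le1/n$, and extend by $a$ on $[\sigma,\infty)$. This defines an excursion $\xi_n$ of length $\sigma$, uniformly within $2/n$ of $X^{[0,\sigma)}$. Let $X_n$ have drift $1/n$ and excursion measure the law of $\xi_n$.

We may take the first excursion of $X_n$ to be $\xi_n$, starting at $\zeta/n$ with $\zeta$ an independent exponential variable. It ends at $\sigma_n=\sigma+\zeta/n$. By Lemma~\ref{lem:concat},
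\[
X_n\oplus_{\sigma_n}X'=\zero\oplus_{\zeta/n}(\xi_n\oplus_\sigma X')\to X\oplus_\sigma X'\overset{d}{=}X,
\]
and~\eqref{eq:restart} gives $X_n\Rightarrow X$. If $\sigma\ge\tau_\eps(X)$, then almost surely $d_\eps(X_n)=\sigma_n$ for large $n$. The last claim follows from Lemma~\ref{lem:cut} applied to $X_n\oplus_{\sigma_n}\theta_\sigma X\to X$, or to $X_n\to X$ when $\sigma=\infty$.
\end{proof}

For example, let $X$ be Brownian motion and $\sigma$ its first zero after time $1$. Then $X_n\Rightarrow X$ although $X_n$ has no excursion shorter than $1$. For every size $\varphi$, the convergence of $T\circ e_\eps$ in~\eqref{eq:LS} fails for all small $\eps$.

\subsection{Quantitative bounds and other sizes}

Let $\varphi$ be any size and $\eps,\eta>0$. Let $\sigma_n=g_\eps(X_n)+T(e_\eps(X_n))$ and $q_n=\E\,\ee^{-\sigma_n}<1$, and define
\[
s_n=\frac{\Ncal_n(\varphi\le\eps,\ H>\eta)}{\Psi_n(1)},\qquad
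\Delta_n=\frac{W_\eta\big(X_n^{[g_\eps,\sigma_n)}\oplus_{\sigma_n}X',\ X\big)}{1-q_n}.
\]
The quantity $\Delta_n$ involves $X_n$ only through its first big excursion and the left endpoint of that excursion. It controls the distance to $X$ from both sides.

\begin{prop}\label{prop:rate}
For all $n$, $\eps$ and $\eta$,
\[
W(X_n,X)\le2\eta+s_n+\Delta_n\qquad\text{and}\qquad\Delta_n\le s_n+\frac{2\,W(X_n,X)}{1-q_n}.
\]
\end{prop}

\begin{proof}
The $\rho_\eta$-distance between $X_n\oplus_{\sigma_n}X'$ and $X_n^{[g_\eps,\sigma_n)}\oplus_{\sigma_n}X'$ is at most the sum of $\ee^{-g}$ over the excursions $(g,e)$ that precede the first big one and have $H(e)>\eta$. Let $s'$ be the mean of this sum. By~\eqref{eq:laplace} and regeneration at $\sigma_n$ we have $s_n=s'+q_ns_n$. Together with Lemma~\ref{lem:restart}, this gives
\[
\big|W_\eta(X_n,X)-(1-q_n)\Delta_n\big|\le q_nW_\eta(X_n,X)+(1-q_n)s_n .
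\]
Both inequalities follow from this and~\eqref{eq:compare}.
\end{proof}

\begin{cor}
For any size, $X_n\Rightarrow X$ as soon as $\lim_{\eps\to0}\limsup_n(s_n+\Delta_n)=0$ for all $\eta>0$. If the size is the length or the height, this condition is also necessary.
\end{cor}

\begin{proof}
Sufficiency is the first inequality of Proposition~\ref{prop:rate}. By the second, necessity follows once $\limsup_nq_n<1$ for each $\eps$ and $\lim_{\eps\to0}\limsup_ns_n=0$. For the length, use $q_n\le\ee^{-\eps}$ and Lemma~\ref{lem:spike}. For the height, use~\eqref{eq:lsc} and the fact that $s_n=0$ when $\eps\le\eta$.
\end{proof}

\subsection{Counterexamples}

\emph{No exact criterion on big excursions holds for every size.} On $V=\R$ with $a=0$, let $\varphi(e)=|e(0)|$ if $e(0)\ne0$ and $\varphi(e)=H(e)$ otherwise. The simple random walk with steps $\pm1/n$ and jump rate $cn^2$ has no $\eps$-big excursion once $n\ge1/\eps$, whatever $c$. Yet its Brownian limit depends on $c$.

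\medskip
\emph{Condition \textup{(U)} cannot be dropped, and one value of $\lambda$ is not enough when $b>0$.} Let $\varphi=H$ and let $\Ncal$ be infinite. The constant sequence with characteristics $(b+1,\Ncal)$ is tight and satisfies (E), but does not converge to $X$. Now let $b>0$, and let $z_n$ be the excursion equal to $a_n$ on $[0,1)$, where $a\ne a_n\to a$. The characteristics
\[
\Big(0,\ \Ncal+\frac{b}{1-\ee^{-1}}\,\delta_{z_n}\Big)
\]
satisfy (E), and (U) for $\lambda=1$. The corresponding processes converge to a process that pauses at $a$ for intervals of unit length, which $X$ never does.

\medskip
That (N) does not follow from the other hypotheses is shown by the example with thin triangles in~\cite[Section~4.2]{LS}.

\section{Generalization of Theorem~\ref{thm:main}}\label{sec:general}

The proof of Theorem~\ref{thm:main} used only two facts about $d_\eps(X_n)$. It is a regeneration time of $X_n$, and it is at least $\tau_\eps(X_n)$, strictly so when the latter is finite. The theorem therefore holds for arbitrary processes $X_n$, with any such time in place of $d_\eps(X_n)$. In particular it applies to the concatenations of motifs of~\cite[Section~5]{LS}, with the right endpoint of the first motif higher than $\eps$.

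For Markov processes, exact regeneration can be dispensed with. Replacing the point $a$ by a shrinking ball also removes the merging of excursions, so that only the first return of the limit appears. Cutting paths at crossings of small spheres goes back at least to Freidlin and Wentzell~\cite{FW}. Pilipenko and Prykhodko~\cite{PP} obtain in this way sufficient conditions for the convergence of processes perturbed near a point. The next result is an equivalence.

For each $n$, let $Z_n$ be a time-homogeneous process with state space $E_n$ and laws $\P^n_z$, strong Markov for a right-continuous filtration. Let $\pi_n:E_n\to V$ be measurable, and assume that $X_n=\pi_n(Z_n)$ is c\`adl\`ag. Call a sequence $z_n\in E_n$ \emph{admissible} if $\pi_n(z_n)\to a$, and assume that one exists. Set
\[
d_{\eps,\delta}(f)=\inf\{t\ge\tau_\eps(f):v(f(t))<\delta\}.
\]

\begin{theorem}
Let $X$ be regenerative and let $C$ be a set of levels that are regular for $X$. The following are equivalent:
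\begin{enumerate}
\item[(i)] for every admissible $(z_n)$, we have $X_n\Rightarrow X$ under $\P^n_{z_n}$;
\item[(ii)] for every admissible $(z_n)$ and every $\eps\in C$, there are positive $\delta_n\to0$ such that, under $\P^n_{z_n}$ and with $\sigma_n=d_{\eps,\delta_n}(X_n)$,
\[
\big(X_n^{[\tau_\eps,\sigma_n)},\sigma_n\big)\Rightarrow\big(X^{[\tau_\eps,d_\eps)},d_\eps(X)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q^n_z$ be the law of $X_n$ under $\P^n_z$. For $\eps\ge0$, let $\omega_\eps\le1$ be the supremum of $\limsup_nW_\eps(Q^n_{z_n},X)$ over admissible sequences. Given $\delta_n\to0$, put
\[
r_n=\sup\big\{W_\eps(Q^n_z,X):\ v(\pi_n(z))\le\delta_n\big\},
\]
with $\sup\emptyset=0$. Choosing nearly optimal points shows that $\limsup_nr_n\le\omega_\eps$. By the strong Markov property, $X_n$ restarts within $r_n$, for $W_\eps$, at any stopping time at which $v(X_n)\le\delta_n$, and in particular at $\sigma_n$.

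Assume (ii), and fix $\eps\in C$ and an admissible sequence. Lemma~\ref{lem:restart} gives
\[
W_\eps(Q^n_{z_n},X)\le r_n\,\E\,\ee^{-\sigma_n}+W_\eps(X_n\oplus_{\sigma_n}X',X).
\]
The last term tends to $0$ by~\eqref{eq:erase}, Lemma~\ref{lem:concat} and~\eqref{eq:fixed}. Hence $\omega_\eps\le\omega_\eps\,\E\,\ee^{-d_\eps(X)}$, which forces $\omega_\eps=0$. By~\eqref{eq:compare}, $\omega_0\le2\eps$ for all $\eps\in C$, and (i) follows.

Assume (i), so that $\omega_0=0$, and fix $\eps\in C$ and an admissible sequence. Let $f_n\to f$ with $f(0)=a$ and $\eps$ regular for $f$, and suppose that $d=d_\eps(f)<\infty$. Then $\tau_\eps(f_n)\to\tau_\eps(f)<d$, and $f_n(t_n)\to f(d)=a$ for some $t_n\to d$. So $\limsup_nd_{\eps,\delta}(f_n)\le d_\eps(f)$ for each $\delta>0$. By Skorokhod's representation, Fatou's lemma and a diagonal argument, we can choose $\delta_n\to0$ such that
\[
\liminf_n\E\,\ee^{-\sigma_n}\ge\E\,\ee^{-d_\eps(X)} .
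\]
Let $(X,\sigma)$ be an accumulation point of $(X_n,\sigma_n)$. By Lemma~\ref{lem:limit}, $\sigma$ lies in the zero set and $\sigma\ge\tau_\eps(X)$, so $\sigma\ge d_\eps(X)$. The last display then forces $\sigma=d_\eps(X)$ almost surely, and Lemma~\ref{lem:limit} gives (ii).
\end{proof}

\end{document}
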